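\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}\ }

\begin{document}
\title{String C-groups with a classical socle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute additive constant, the highest rank of a string C-group whose socle is a given finite simple group. For a classical socle of dimension $n$ the answer is $n$, except for the symplectic groups in odd characteristic, where it is $n/2$. In odd characteristic, the simple group itself comes within a constant of $n$ if and only if it contains a reflection.
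\end{abstract}

\section{Introduction}

How large can the rank of an abstract regular polytope be, if its automorphism group is almost simple with a given socle? This is one of the main problems of Leemans' survey~\cite{survey}. It is solved for the alternating socles, and the purpose of this paper is to solve it for all others, up to an additive constant.

A group $\Gamma$ with generating involutions $\rho_0,\ldots,\rho_{d-1}$ is a \emph{string C-group} of \emph{rank} $d$ if
\begin{itemize}
\item $\rho_i$ and $\rho_j$ commute whenever $i$ and $j$ are \emph{distant}, that is, $|i-j|\ge2$;
\item $\langle\rho_i:i\in I\rangle\cap\langle\rho_i:i\in J\rangle=\langle\rho_i:i\in I\cap J\rangle$ for all sets $I,J$ of indices.
\end{itemize}
These are precisely the automorphism groups of regular polytopes \cite[Section 2E]{ARP}. The closest earlier results are the following.
\begin{itemize}
\item The highest rank for $\Sym_n$ is $n-1$, by Whiston's theorem~\cite{w}. Cameron, Fernandes, Leemans and Mixer bounded the rank by $n/2+1$ for the transitive groups of large degree $n$ other than $\Sym_n$ and $\Alt_n$~\cite{trans}. They then showed that the highest rank for $\Alt_n$ is $\lfloor(n-1)/2\rfloor$ when $n\ge12$~\cite{alt}.
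\item Classical groups of dimension at most $4$ are treated in \cite{cdl,bv,bl,b}.
\item Polytopes of high rank for orthogonal groups arise from reflection groups modulo a prime~\cite{ms}. For $f\ge2$, Brooksbank, Ferrara and Leemans~\cite{bfl} obtained rank $n$ for $\mathrm{O}^\pm_n(2^f)$ and rank $n+1$ for $\mathrm{Sp}_n(2^f)$.
\item Harper's theorem on independent generating sets~\cite{harper} bounds the rank for any almost simple group of Lie type. The bound has degree $10$ in the Lie rank, and it depends on the field.
\end{itemize}

Throughout, $O(1)$ denotes a quantity bounded by an absolute constant, independent of the type, the dimension and the field. We regard $\Omega_{n+1}(2^f)$ as the symplectic group $\mathrm{Sp}_n(2^f)$.

\begin{thm}\label{main}
Let $T$ be a finite simple classical group whose natural module has dimension $n$. The highest rank of a string C-group $\Gamma$ with $T\le\Gamma\le\Aut(T)$ is
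\begin{enumerate}
\item $n/2+O(1)$ if $T=\PSp_n(q)$ with $q$ odd;
\item $n+O(1)$ in all other cases.
\end{enumerate}
\end{thm}

For the simple groups themselves there is an analogue of the gap between $\Sym_n$ and $\Alt_n$, with reflections in the role of transpositions. For $q$ odd, say that $T$ \emph{contains a reflection} if it contains the projective image of an involution which fixes a hyperplane pointwise. This holds for $\Omega_n(q)$ with $n$ odd. It holds for $\PSL_n(q)$, respectively $\PSU_n(q)$, exactly when $-1$ is an $n$th power in the cyclic group of order $q-1$, respectively $q+1$. It fails for the symplectic and the even-dimensional orthogonal groups.

\begin{thm}\label{simple}
Let $T$ be a finite simple classical group of dimension $n$ over $\FF_q$. The highest rank of a string C-group isomorphic to $T$ is
\begin{enumerate}
\item $n/2+O(1)$ if $T$ is symplectic and $q$ is odd;
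\item $n+O(1)$ if $T$ is symplectic and $q$ is even;
\item $n+O(1)$ if $q$ is odd and $T$ contains a reflection;
\item at most $0.995\,n+O(1)$ if $q$ is odd and $T$ contains no reflection.
\end{enumerate}
\end{thm}

Theorem~\ref{simple} is less complete than Theorem~\ref{main}. We do not determine the correct coefficient in its last part, and it does not cover the simple linear, unitary and orthogonal groups in characteristic $2$.

The upper bounds are Propositions~\ref{upper}, \ref{symp} and~\ref{gap}, and they do not use the classification of finite simple groups. They rest on a chain of subspaces which plays the part of the fracture graphs of~\cite{alt}. The lower bounds are Propositions~\ref{first} and~\ref{second}. Until Section~\ref{cons} we assume that $n$ exceeds a suitable absolute constant; bounded $n$ is covered by Corollary~\ref{bounded}.

\section{Classical groups}

In this section, $\Gamma$ is a string C-group of rank $d$ with classical socle $T$. The natural module $M$ has dimension $n$ over a field $F$ of characteristic $p$, where $F=\FF_{q^2}$ if $T$ is unitary and $F=\FF_q$ otherwise.

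We begin with some observations. Consecutive generators do not commute, since $\Gamma$ is not a direct product. Put $\Gamma^\circ=\Gamma\cap\PGL(M)$. The quotient $\Gamma/\Gamma^\circ$ is abelian, $2$-generated and generated by involutions, so its order is at most~$4$.

If $\Gamma\le\mathrm{P\Gamma L}(M)$, put $V=M$ and $\FF=F$. Otherwise $T$ is linear and $\Gamma$ contains dualities, and we put $V=M\oplus M^*$ and $\FF=F\times F$. Each $\rho_i$ lifts to an $\FF$-semilinear map $x_i$ of $V$ normalising $\GL(M)$. If $i$ and $j$ are distant, then $x_i$ and $x_j$ commute modulo $\FF^\times$.

By a \emph{subspace} we mean an $\FF$-submodule. No subspace other than $0$ and $V$ is invariant under all the $x_i$. The elements of $\FF$ which commute with every $x_i$ form a field $k$, and $\dim_k\FF\le4$. We write $\dim E=\dim_kE/\dim_k\FF$, so that $\dim V=n$.

The first lemma concerns a question of Ab\'ert~\cite{abert}; Kionke and Schesler~\cite{ks} prove a slightly stronger bound. We include a short proof.

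\begin{lemma}\label{pairs}
Let $y_s,y'_s$, for $1\le s\le N$, be linear maps of a vector space $W$ over a field. If maps with different subscripts commute, and $y_sy_s'\ne y'_sy_s$ for all $s$, then $W$ has dimension at least $N$.
\end{lemma}

\begin{proof}
After extending the field, choose $v\in W$ and $\phi\in W^*$ such that $\phi((y_sy'_s-y'_sy_s)v)\ne0$ for all $s$. The matrix $\phi(yzv)-\phi(zyv)$, with $y$ and $z$ running through the $2N$ maps, has rank $2N$. It is the difference of two matrices whose ranks are at most the dimension of $W$.
\end{proof}

For an interval $I$ of indices, let $R_I$ be the ring generated by $\FF$ and the $x_i$ with $i\in I$. A \emph{marker on $I$} is a non-zero $\FF$-linear element of $R_I$ which commutes with $x_j$ for every $j$ distant from all of $I$.

\begin{lemma}\label{markers}
Suppose that $d\ge n/2$, and let $I$ be an interval.
\begin{enumerate}
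\item If $p$ is odd, there are at least $|I|/2-O(1)$ pairwise orthogonal idempotent markers on $I$.
\item If $p=2$, there are $\lfloor|I|/100\rfloor$ pairs $y_s,y'_s$ of markers on $I$ which satisfy the hypotheses of Lemma~\ref{pairs}. In particular, each $c_s=y_sy'_s-y'_sy_s$ is a marker on $I$.
\item If a subspace $W$ is invariant under $R_I$ and $\dim W<|I|/400-O(1)$, then some marker on $I$ annihilates $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A=\langle\rho_i:i\in I,\ i\text{ even}\rangle$. For $\kappa=0,1$, let $S_\kappa$ be generated by $A$ and the $\rho_j$ with $j$ distant from $I$ and $j\equiv\kappa\pmod2$. Then $S_\kappa\cap\Gamma^\circ$ is elementary abelian of rank at least $d/2-5$.

Commutators of preimages in $\GL(M)$ define an alternating form on this group, of rank $2t$ say. Over $\overline F$, the preimage of the radical is diagonalisable, and its weight spaces have dimensions divisible by $2^t$. Hence $2^t\le n$ and $n/4-5\le2t+n/2^t$. As $n$ is large, $t\le2$.

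The elements of $A\cap\Gamma^\circ$ lying in both radicals therefore form a subgroup of bounded index in $A$, and their preimages commute. Those having a preimage $y$ with $y^2=1$ form a subgroup of index at most $2$ in it. Each element of $S_\kappa$ conjugates such a $y$ to $\pm y$, and this pairing is trivial on $S_\kappa\cap\Gamma^\circ$. Passing to a further subgroup of bounded index, we obtain an elementary abelian $2$-subgroup of $\GL(M)$, of rank at least $|I|/2-O(1)$, which consists of markers on $I$. It has at least that many weights on $V$. Take the projections onto its weight spaces.

(2) Choose $\lfloor|I|/100\rfloor$ pairwise distant blocks of $99$ consecutive indices in $I$. Each block contains $33$ pairwise distant pairs $(\rho_i,\rho_{i+1})$. Three of them, with first indices $i,i',i''$, have the same image in $(\Gamma/\Gamma^\circ)^2$. Then $\rho_i\rho_{i'}$ and $\rho_{i+1}\rho_{i''+1}$ are non-commuting involutions in $\Gamma^\circ$. Each has a unique $\FF$-linear lift of order $2$. By uniqueness, these lifts commute with $x_j$ for all $j$ distant from the block.

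(3) Since $\dim_kW\le4\dim W$, this follows from (1), or from (2) and Lemma~\ref{pairs}.
\end{proof}

\begin{lemma}\label{chain}
Let $m<J$. Let $Y\ne0$ be a subspace invariant under $x_i$ for all $i>m$, and annihilated by a marker $b$ on $[J+1,d-1]$. For $j\ge m$, let $E_j$ be spanned by the images of $Y$ under $\langle x_0,\ldots,x_{j-1}\rangle$. Then $E_j$ is invariant under $x_i$ for all $i\ne j$, and
\[E_m<E_{m+1}<\cdots<E_J\le\ker b,\qquad \dim E_J\ge J-m-2.\]
\end{lemma}

\begin{proof}
If $i>j$, then $x_i$ preserves $Y$ and commutes with $x_0,\ldots,x_{j-1}$ modulo $\FF^\times$. This gives the invariance. As $b$ commutes with $x_0,\ldots,x_{J-1}$, it annihilates $E_J$. So for $j\le J$ we have $0\ne E_j\ne V$, and $x_j$ does not preserve $E_j$. The inclusions are therefore strict.

If $\FF=F$, each quotient $E_{j+1}/E_j$ has dimension at least $1$. If $\FF=F\times F$, fix a generator which interchanges the two components of $\FF$. It acts on all but two of the quotients, and these again have dimension at least $1$.
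\end{proof}

We call $L_j=E_{j+1}/E_j$ the $j$th \emph{layer}, and say that it is \emph{thin} if its dimension is $1$. Each $x_i$ acts on all the layers except $L_{i-1}$ and $L_i$.

\begin{prop}\label{upper}
There is an absolute constant $K$ with the following property. Suppose that $d\ge n$, or that $p$ is odd and $d\ge n/2$. Then Lemma~\ref{chain} applies with $m=K$ and $J=d-K-1$, and with $Y$ minimal among the non-zero subspaces invariant under all $x_i$, $i>K$. In particular, $d\le n+O(1)$ in all cases.
\end{prop}

\begin{proof}
Put $\epsilon=1/1000$. We first find $K$, a marker $a$ on $[0,K-1]$ and a marker $b$ on $[d-K,d-1]$ such that $aV$ and $bV$ have dimension at most $\epsilon n$. By symmetry it is enough to find $b$.

\case{Case 1: $p$ odd.} Take an idempotent of smallest image in Lemma~\ref{markers}(1).

\case{Case 2: $p=2$.} Put $m=\lfloor n/2000\rfloor$ and $B=R_{[m+1,d-1]}$. Call a simple $B$-module \emph{large} if its dimension over its endomorphism field exceeds $10^6$. Let $e\in B$ be a sum of orthogonal primitive idempotents, one for each type of large module. Then $\dim_keV\le4n/10^6$.

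The pairs given by Lemma~\ref{markers}(2) for $[0,m-1]$ centralise $B$, and so they act on $eV$. By Lemma~\ref{pairs}, one of their commutators $c$ annihilates $eV$. Hence the non-zero $B$-module $cV$ has no large composition factor. Let $Y$ be a simple submodule of it.

Take $K=100(10^6+1)$, and apply Lemma~\ref{pairs} to $Y$ over its endomorphism field. We find a marker $b$ on $[d-K,d-1]$ which annihilates $Y$. By Lemma~\ref{chain}, $\dim\ker b\ge d-K-m-3$. As $d\ge n$, this gives $\dim bV\le\epsilon n$.

\smallskip
We now claim that $ba=0$. The markers $a$ and $b$ commute. Suppose that $W=abV$ is non-zero. It is invariant under $x_i$ for $K<i<d-K-1$.

For $K\le j\le d-K-1$, let $C_j$ be spanned by the images of $W$ under $\langle x_0,\ldots,x_{j-1}\rangle$. These subspaces increase with $j$ and lie in $bV$. So $C_j=C_{j+1}$ for some $j\le K+4\epsilon n$, and this $C_j$ is invariant under $x_i$ for all $i<d-K-1$. Symmetrically, for some $j'\ge d-K-1-4\epsilon n$, the span $C'$ of the images of $W$ under $\langle x_{j'+1},\ldots,x_{d-1}\rangle$ is invariant under $x_i$ for all $i>K$.

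Let $U$ be spanned by the images of $W$ under $\langle x_i:i<j\text{ or }i>j'\rangle$. It is spanned by the images of $C'$ under $\langle x_i:i<j\rangle$, so it is invariant under $x_i$ for $i>j$. In the same way it is invariant under $x_i$ for $i<j'$. Hence $U=V$.

The interval $[j+1,j'-1]$ has at least $0.49\,n$ elements, and $\dim W\le\epsilon n$. By Lemma~\ref{markers}(3), some marker on this interval annihilates $W$. It then annihilates $U=V$, which is absurd. This proves the claim.

Finally, choose $Y$ inside $aV$.
\end{proof}

\section{Symplectic groups}

In this section we assume that $T=\PSp_n(q)$ with $q$ odd, so that $V=M$ and $\FF=F$. The generators may involve field automorphisms.

\begin{prop}\label{symp}
With these hypotheses, $d\le n/2+O(1)$.
\end{prop}

The layers can be thin, so counting dimensions is not enough. We count isotropic dimensions instead. For a space $E$ with an alternating form, let
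\[\omega(E)=\tfrac12(\dim E+\dim\rad E)\]
be the largest dimension of a totally isotropic subspace.

Let $E\le E'$ be subspaces of $V$, with radicals $R$ and $R'$, and put $Q=(E'\cap E^\perp)/R$. We have $E'\cap R^\perp=E+(E'\cap E^\perp)$. This subspace has codimension $\alpha=\dim R/(R\cap R')$ in $E'$, and its perpendicular space is $E'^\perp+R$. It follows that $R'$ maps onto $\rad Q$, with kernel $R\cap R'$. Hence
\begin{equation}\label{witt}
\dim E'=\dim E+\dim Q+\alpha,\qquad\omega(E')=\omega(E)+\omega(Q).
\end{equation}

\begin{proof}
We may assume that $d\ge n/2$, and take the chain $E_K<\cdots<E_J$ of Proposition~\ref{upper}. If fewer than seven layers are thin, then $n\ge2d-O(1)$. So suppose that at least seven are thin. We show that $\omega(E_J)\ge J-O(1)$, which suffices since $\omega(V)=n/2$.

If some $x_t$ is not linear, take $t$ as large as possible, and call $t-1$ and $t$ \emph{exceptional}. For each non-exceptional $j$, put $y_j=x_j$ if $x_j$ is linear, and $y_j=x_jx_t$ otherwise. Then $y_j$ is linear, and $y_j^2$ is a scalar. For $K<j<J$, the map $y_j$ preserves $Y$ and $E_{j-1}$, and $y_jE_j=x_jE_j$.

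Since $y_j$ acts on a thin layer, we may scale it so that $y_j^2=1$. If $i\le j-2$, then $x_i$ conjugates $y_j$ to $\pm y_j$. There is a thin layer on which both act, so they commute. Consequently, if $y_j$ is a scalar on $Y$, it is a scalar on $E_{j-1}$.

The map $y_j$ multiplies the form by $\pm1$. If the sign is $+$, then $(y_jv,v)=0$ for all $v$. If it is $-$, the eigenspaces of $y_j$ are totally isotropic. Let $j_0$ be the largest non-exceptional index in $(K,J)$ such that $y_{j_0}$ is non-scalar on $Y$ or has sign $-$. Put $j_0=K$ if there is none.

\case{Step 1: $\omega(E_{j_0})\ge j_0-O(1)$.} We may assume that $j_0>K$. If $y=y_{j_0}$ is a scalar on $Y$, then $E_{j_0-1}$ is totally isotropic, and we are done. Otherwise we show that $\dim E_{j_0}\ge2j_0-O(1)$. Let $L_{j_1}$ be the first thin layer. The inequality is clear if $j_1\ge j_0-2$, so suppose that $j_1<j_0-2$.

For some $g\in\langle x_0,\ldots,x_{j_1}\rangle$, the subspace $gY$ maps onto $L_{j_1}$. So $Y'=Y\cap g^{-1}E_{j_1}$ is a hyperplane of $Y$, invariant under $x_i$ for all $i\ge j_1+2$. Let $y$ act on $Y/Y'$ as $\lambda=\pm1$. For $j_1<j<j_0$, let $Y_j$ be the intersection of the images of $Y'$ under $\langle x_{K+1},\ldots,x_{j-1}\rangle$. It contains $(y-\lambda)Y\ne0$, and it is invariant under all $x_i$ with $i>K$ and $i\ne j$. By the minimality of $Y$, the $Y_j$ strictly decrease. Thus $\dim Y\ge j_0-j_1$, and
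\[\dim E_{j_0}\ge(j_0-j_1)+2(j_1-K)+(j_0-j_1)=2(j_0-K).\]

\case{Step 2: the indices beyond $j_0$.} Put $R_j=\rad E_j$ and $Q_j=(E_{j+1}\cap E_j^\perp)/R_j$. Note that $R_j$ is invariant under $x_i$ for $i\ne j$. Call $j$ \emph{calm} if
\begin{itemize}
\item[(a)] $R_j\le E_{j-1}$, or
\item[(b)] $E_j=E_{j-1}+\langle v\rangle$ for some $v\in R_j$.
\end{itemize}
If $Q_j$ is non-degenerate, in particular if it is zero, then $R_{j+1}\le R_j$, and $j+1$ is calm.

Let $j$ be calm and non-exceptional, with $j_0<j<J$. We claim that $Q_j\ne0$, and that $j+1$ is calm if $\dim Q_j=1$.

Suppose that (a) holds. As $y_j$ is a scalar on $E_{j-1}$, the space $R_j$ is invariant under $y_j$, and hence under all of $x_0,\ldots,x_j$. It is therefore perpendicular to $E_{j+1}$. By \eqref{witt}, $\dim Q_j=\dim L_j>0$. If this dimension is $1$, then $R_{j+1}$ maps onto $Q_j$, and $j+1$ satisfies (b).

Suppose that (b) holds, and put $w=y_jv$. Then $x_jE_j=E_{j-1}+\langle w\rangle$, so $w\in E_{j+1}\setminus E_j$. Moreover $w$ is perpendicular to $E_{j-1}$ and to $v$. Hence $Q_j\ne0$. If $\dim Q_j=1$, then $E_j+R_{j+1}=E_j+\langle w\rangle$. This subspace contains $x_jE_j$, so it is invariant under $x_0,\ldots,x_j$. It therefore equals $E_{j+1}$, and $j+1$ satisfies (b). This proves the claim.

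Put $\Phi_j=\omega(E_j)$ if $j$ is calm, and $\Phi_j=\omega(E_j)-1$ otherwise. If $\omega(Q_j)=1$, then $Q_j$ is a line or a non-degenerate plane. So \eqref{witt} and the last few paragraphs give $\Phi_{j+1}\ge\Phi_j+1$ for every non-exceptional $j$ with $j_0<j<J$. For the exceptional indices, $\Phi_{j+1}\ge\Phi_j-1$. Together with Step~1, this gives $\omega(E_J)\ge J-O(1)$.
\end{proof}

\section{Groups without reflections}

In this section we assume that $q$ is odd, that $\Gamma=T$, and that $T$ contains no reflection. In particular $n$ is even.

\begin{prop}\label{gap}
With these hypotheses, $d\le\frac{195}{196}n+O(1)$.
\end{prop}

\begin{proof}
As before, we may take the chain of Proposition~\ref{upper}, assume that at least seven layers are thin, and scale the $x_i$ so that $x_i^2=1$. Then $x_i$ and $x_j$ commute for distant $i,j$.

The eigenspaces of $x_i$ either have even dimension or both have dimension $n/2$. Indeed, if $T$ preserves a form which $x_i$ multiplies by $-1$, the second alternative holds. Otherwise, if the dimensions are odd, then $x_i$ has determinant $-1$. This is impossible for a symplectic or orthogonal $T$. For a linear or unitary $T$ there is a scalar $\zeta$ with $\zeta x_i$ in the special linear or unitary group. That group then contains $\zeta$ times a reflection, contrary to the hypothesis.

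Diagonalise the $x_t$ with $3\mid t$ simultaneously. Their weights on $V$ are vertices of a cube with one direction for each such $t$. Write $w^t$ for the neighbour of $w$ in direction $t$. Every $x_i$ commutes with all but at most one of the $x_t$. So, by irreducibility, the weights induce a connected subgraph of the cube.

Call $t$ \emph{good} if $3\mid t$ and the layers $L_{t-2},\ldots,L_{t+1}$ of the chain are all thin. Let $g$ be the number of good indices, and put $\beta=n-3g$. At most $n-d+O(1)$ layers are not thin, so
\begin{equation}\label{count}
g\ge d/3-2(n-d)-O(1),\qquad\beta\le7(n-d)+O(1).
\end{equation}

Let $t$ be good, and let $w$ and $w'$ be the weights of $L_{t-2}$ and $L_{t+1}$. The maps $x_{t-1},x_t,x_{t+1}$ carry each of the four layers onto the next, and they commute with $x_{t'}$ for $t'\ne t$, $3\mid t'$. Also $x_t$ is not a scalar on $E_{t+1}/E_{t-1}$. Hence the \emph{block} $E_{t+2}/E_{t-1}$ has weights $w$, $w^t$ and $w'$, where $w'\in\{w,w^t\}$. Put $v_t=w^t$. The $g$ edges $\{w,w^t\}$ have distinct directions, so they form a forest.

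Exactly $\beta$ weights, counted with multiplicity, occur outside the blocks. Divide the good indices into maximal runs $t,t+3,\ldots$. The first weight $w$ of each run comes from a layer outside the blocks. So there are at most $\beta$ runs, and every weight is some $v_t$ or occurs outside the blocks. In particular there are at most $g+\beta$ distinct weights.

The forest has more than $g$ vertices, so the $v_t$ take at least $g-\beta$ values. At least $g-2\beta$ values are thus taken exactly once. Modulo $2$, the multiset of weights in the blocks of a run consists of its $v_t$, its first $w$ and its last $w'$. Therefore at least $g-5\beta$ weights have odd multiplicity in $V$.

Now extend the forest to a spanning tree of the graph of weights. This needs fewer than $\beta$ further edges, so at most $2\beta$ edges of the tree share their direction with another. Any other edge, of direction $t$ say, splits the weights into those of the two eigenspaces of $x_t$. At most one edge of the tree can split the total multiplicity into two equal parts. So all but $2\beta+1$ edges split it into two even parts. A vertex lying only on such edges has even multiplicity.

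Thus $g-5\beta\le4\beta+2$. By \eqref{count}, $d\le195(n-d)+O(1)$.
\end{proof}

\section{Constructions}

In this section we attach a bounded configuration to the end of a long simplex, as is done for permutation groups in \cite{flm,cfl}. Write $\Gamma_{\ge i}=\langle\rho_i,\ldots,\rho_{d-1}\rangle$. By \cite[Proposition 2E16]{ARP}, involutions with the string property generate a string C-group provided that $\Gamma_{\ge1}$ is one and
\begin{equation}\label{ip}
\langle\rho_0,\ldots,\rho_j\rangle\cap\Gamma_{\ge1}=\langle\rho_1,\ldots,\rho_j\rangle\qquad(0\le j\le d-2).
\end{equation}
In particular, let $s_1,\ldots,s_{m-1}$ be the Coxeter generators of $\Sym_m$, with $m\ge3$, and let $\tau$ have order $2$. Then $s_1\tau,s_2,\ldots,s_{m-1}$ make $\Sym_m\times\langle\tau\rangle$ a string C-group. This is a \emph{sesqui-extension} in the sense of \cite{flm}.

To identify the groups that we generate, we use the following consequence of the classification of finite simple groups.

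\begin{thm}[{Guralnick and Saxl \cite[Theorem 7.1]{gs}}]\label{GS}
Let $n$ be sufficiently large, and let $H$ be a finite irreducible subgroup of $\GL_n(\overline{\FF}_p)$ which preserves no direct sum decomposition and no tensor decomposition. Suppose that some non-scalar element of $H$ has an eigenspace of codimension at most $2$. Then $H$ has an irreducible quasisimple normal subgroup which is either a classical group of characteristic $p$ on its natural module, or an alternating group on its fully deleted permutation module.
\end{thm}

\begin{prop}\label{first}
Every classical group $T$ is the socle of a string C-group $\Gamma$ of rank $n-O(1)$, except that the rank is $n/2-O(1)$ if $T$ is symplectic and $q$ is odd. We can take $\Gamma=T$ if $T$ is symplectic, or orthogonal of odd dimension.
\end{prop}

\begin{proof}
We build $M$ as an orthogonal sum $Z\perp U$, where $U=P_2\oplus\cdots\oplus P_m$ and $Z$ is an extension field of $F$ of degree $e\in\{13,20,24,26\}$. We also choose a subspace $P_1$ of $Z$. The $P_i$ are lines $\langle e_i\rangle$, except in Case~3. When $Z$ has an automorphism of order $2$, we denote it by a bar and its fixed field by $Z_0$.

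By Zsigmondy's theorem there is a prime $\ell$ such that $p$ has order $\log_p|Z|$ modulo $\ell$. As $\ell\equiv1\pmod e$ and $e+1$ is not prime, $\ell>2e$. Let $g$ multiply $Z$ by an element of order $\ell$ and fix $U$ pointwise. It is irreducible on $Z$. Its eigenvalues are $1$ and $e$ simple ones. Put $r=g$, except in Case~1.

\case{Case 1: $T$ linear.} Take $e=13$. Give $Z$ the form $\Tr_{Z/F}(zw)$, choose $e_1\in Z$ of norm $1$, and let $e_2,\ldots,e_m$ be orthonormal. Let $s_i$ interchange $e_i$ and $e_{i+1}$ and fix their perpendicular space. Let $r$ multiply $Z$ by a generator of $Z^\times$ and fix $U$. Let $\tau$ be the automorphism which sends a matrix to the inverse of its adjoint.

\case{Case 2: $T$ unitary.} Take $e=13$, with the hermitian form $\Tr_{Z/F}(z\bar w)$ on $Z$. Choose $e_1\in Z_0$ of norm $1$, and define the other $e_i$ and the $s_i$ as in Case~1. Let $\tau$ be the semilinear map which sends $z\in Z$ to $\bar z$ and fixes each $e_i$.

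\case{Case 3: $T$ symplectic, $q$ odd.} Take $e=20$, with the form $\Tr_{Z/F}(\delta z\bar w)$, where $\bar\delta=-\delta\ne0$. Put $\tau z=\kappa\bar z$, where $\kappa\bar\kappa=-1$. This is an isometry with square $-1$. The form $(z,\tau w)$ is symmetric and non-degenerate, so there is a non-degenerate plane $P_1=\langle z,\tau z\rangle$. Let $P_2,\ldots,P_m$ be pairwise orthogonal copies of $P_1$, with the same action of $\tau$. Let $s_i$ interchange $P_i$ and $P_{i+1}$ and fix their perpendicular space.

\case{Case 4: $T$ orthogonal, or symplectic with $q$ even.} Take $e$ even, with the non-degenerate quadratic form $Q(z)=\Tr_{Z_0/F}(cz\bar z)$, where $c\in Z_0^\times$. Write $B$ for the polar form of $Q$. For a parameter $\gamma\in F$, put $Q(e_i)=\gamma$ and $B(e_i,e_j)=2\gamma-1$ for distinct $i,j\ge2$. Choose $e_1\in Z_0^\times$ with $Q(e_1)=1-\gamma$. Then $Q(e_i-e_j)=1$ for all distinct $i,j\ge1$. Let $s_i$ be the reflection in $e_i-e_{i+1}$. Let $\tau$ send $z\in Z$ to $\bar z$ and fix $U$. The parameters are chosen as follows.
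\begin{itemize}
\item If $q$ is odd, take $e\in\{20,24\}$ such that $p\nmid m-1$. The determinant of $U$ is $1+(m-1)(2\gamma-1)$, so both discriminants are available.
\item If $q$ is even and $T$ is orthogonal, take $e\in\{24,26\}$ such that $m-1\equiv2\pmod4$. Then $U$ is non-degenerate, and its Arf invariant is $\gamma$ plus a constant. So both types are available.
\item If $q$ is even and $T$ is symplectic, take $e=24$ and $\dim M=n+1$. The radical of $B$ is spanned by $e_2+\cdots+e_m$, and we choose $\gamma$ so that $Q$ does not vanish on it. Then $\mathrm O(M)\cong T$, and the natural module is $M/\rad M$.
\end{itemize}

In every case the $s_i$ are Coxeter generators of $\Sym_m$. The element $\tau$ centralises $\Sym_m$ and inverts $r$, and $r$ commutes with $s_2,\ldots,s_{m-1}$. So the images in $\Aut(T)$ of
\[\rho_0=r\tau,\qquad\rho_1=s_1\tau,\qquad\rho_i=s_i\quad(2\le i\le m-1)\]
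are involutions with the string property. The rank $m$ is as stated. We have $\Gamma_{\ge1}=\Sym_m\times\langle\tau\rangle$, so $\Gamma$ contains the image of $H=\langle r,\Sym_m\rangle$.

\case{Step 1: $\Gamma$ contains $T$.} We work in the natural module. A subspace invariant under $H_1=\langle g,\Sym_m\rangle$ either contains $Z$ or lies in $U$. In the first case it contains every $P_i$. In the second it is fixed pointwise by $s_1$, since $[M,s_1]\cap U=0$, and hence by $\Sym_m$. It is then perpendicular to $Z+[M,\Sym_m]=M$, and so it is zero. Thus $H_1$ is irreducible.

An endomorphism commuting with $H_1$ acts on $Z$ as multiplication by some $\lambda\in Z$, and it preserves $P_1$. If $P_1$ is a line, then $\lambda\in F$. In Case~3, if $\lambda\notin F$, then $\lambda\in\FF_{q^2}\subseteq Z_0$, which would make $P_1$ totally isotropic. So $H_1$ is absolutely irreducible. We now extend scalars to $\overline F$.

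Suppose that $H_1$ permutes the summands of a direct sum decomposition. Since $g$ has fewer than $\ell$ eigenvalues, it preserves every summand. So $s_1$ moves some summand. As $\dim[M,s_1]\le2$, the summands have dimension at most $2$, and those on which $s_1$ acts non-trivially have total dimension at most $4$. Each of the $e$ eigenlines of $g$ in $Z$ lies in a summand, so $s_1$ fixes one of them pointwise. These lines are Galois conjugate, so $s_1$ fixes $Z$ pointwise, a contradiction.

If $H$ permutes the factors of a tensor decomposition, then $g$ preserves each factor, for the same reason. If $g$ is non-scalar on only one factor, it has no simple eigenvalue. If it is non-scalar on two, its eigenspaces have codimension at least $\sqrt n$. Both are false.

So Theorem~\ref{GS} applies to $H$. The alternating case is excluded, since $g$ has fewer than $\ell-1$ eigenvalues. Hence $H$ normalises a classical group $H_0$, whose natural module is defined over a subfield $F_1$ of $F$. The fixed space of $r$ has dimension greater than $n/2$. It follows that the characteristic polynomial of $r$ lies over $F_1$, and that $r$ preserves every form which $H_0$ preserves. A non-trivial eigenvalue of $g$ has degree $e\,[F:F_1]$ over $F_1$, so $F_1=F$.

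In Cases 1 and 2 the set of eigenvalues of $r$ is not closed under inversion, so $H_0$ preserves no bilinear form. In Case~1, if $q$ is a square, it is not closed under $\lambda\mapsto\lambda^{-\sqrt q}$ either, so $H_0$ is not unitary. In the symplectic part of Case~4, a quadratic form on $M/\rad M$ preserved by $H$ could be scaled to have polar form $B$. It would then differ from $Q$ by the square of a non-zero $H$-invariant linear function, whereas $[M,H]=M$. In all cases, therefore, $H_0$ is the quasisimple classical group with image $T$.

\case{Step 2: the intersection property.} For $i\ge1$, put $X_i=Z+P_2+\cdots+P_{i+1}$. A permutation $\pi\in\Sym_m$ stabilises $X_i$ only if it stabilises $\{1,\ldots,i+1\}$.

Suppose that $j\ge1$, and that $\pi$ or $\pi\tau$ lies in $\langle\rho_0,\ldots,\rho_j\rangle$. Then $\pi$ is the image of a linear element of $\langle r,s_1,\ldots,s_j\rangle\langle\tau\rangle$. So it stabilises $X_i$ for all $i\ge j$, and $\pi\in\Sym_{j+1}$. This proves \eqref{ip} for $j\ge2$.

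If \eqref{ip} fails for $j=1$, the dihedral group $\langle\rho_0,\rho_1\rangle$ contains both $s_1$ and $\tau$. One of them is then central in it, and commutes with $\rho_0$. This makes $\Sym_m$ or $\langle\tau\rangle$ normal in $\Gamma$, contrary to Step~1. Step~1 also gives $\rho_0\notin\Gamma_{\ge1}$, which is the case $j=0$.

\case{Step 3: the simple groups.} If $T$ is symplectic, all the generators lie in $T$. Suppose that $T$ is orthogonal, with $n$ and $q$ odd. Choose the discriminant of $U$ so that $-s_i\in\Omega(M)$. The $(-1)$-eigenspace of $\tau$ has even dimension. Changing $c$ multiplies its discriminant by an arbitrary norm from $Z_0$, and does not change the discriminant of $Z$. So we may arrange that $\tau\in\Omega(M)$. Finally $r\in\Omega(M)$, as it has odd order. Hence $\Gamma=T$.
\end{proof}

\begin{prop}\label{second}
If $q$ is odd and $T$ is a linear or unitary group which contains a reflection, then $T$ is a string C-group of rank $n-O(1)$.
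\end{prop}

\begin{proof}
Take the orthogonal space of Case~4 over $\FF_q$, in dimension $n-1$, with $e=20$ and $\gamma=1/2$, and call it $M_0$. Step~1 above shows that $\langle r,\Sym_m\rangle\ge\Omega(M_0)$. Extend $B$ to a form $\beta$ on $M_0\otimes F$, which is bilinear if $T$ is linear and hermitian if $T$ is unitary. Put $M=(M_0\otimes F)\oplus\langle z_0\rangle$. Let $x_0=r\tau$ and the $s_i$ fix $z_0$, and extend $\tau$ to a map $\tau_1$ with $\tau_1z_0=-z_0$. Then $\det x_0=1$ and $\det\tau_1=-1$.

Let $Z^+$ be the fixed space of $x_0$ in $Z\otimes F$; it has dimension $10$. On $Z^+$ we have $\beta(\tau v,w)=\frac12\beta((r+r^{-1})v,w)$. As $r$ has odd prime order, the forms $\beta(\tau v,w)$ and $\beta(v+\tau v,w)$ are non-degenerate on $Z^+$. On $Z'=Z^+\cap e_1^\perp$ they have rank at least $8$. So each vanishes on less than $2/5$ of the pairs $(v,w)$ in the linear case, and on less than $2/5$ of the pairs $(v,v)$ in the unitary case.

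We can therefore choose $a,a'\in Z'$ with
\[\beta(\tau a,a')=1,\qquad\beta(a,a')\ne-1,\]
subject to one more condition. In the linear case, $a$ and $a'$ are not proportional. In the unitary case, $a$ is not proportional to a vector of $M_0$, and $a'=a/\nu$ with $\nu=\beta(\tau a,a)$; we then make $z_0$ a vector of norm $\nu$ perpendicular to $M_0$.

Put $z=z_0+a$ and $\phi(v+\lambda z_0)=\beta(v,a')+\lambda$. Then $\phi(z)\ne0$. Let $\tau_2$ be the reflection which negates $z$ and fixes $\ker\phi$. It commutes with $x_0$ and $\Sym_m$, and it is an isometry in the unitary case. Since $\phi(\tau_1z)=0$, the group $D=\langle\tau_1,\tau_2\rangle$ is dihedral of order $8$. Let $\rho_i$ be the image of $x_i$, where
\[x_0=r\tau,\qquad x_1=s_1\tau_1,\qquad x_2=s_2\tau_2,\qquad x_i=s_i\quad(3\le i\le m-1).\]
The first three have determinant $1$, and the others are reflections. So $\Gamma\le T$.

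For $j\ge3$ we have $\langle x_1,\ldots,x_j\rangle=\Sym_{j+1}\times D$. The group $\langle x_1,x_2\rangle$ has order $24$, and it consists of the elements of determinant $1$ in $\Sym_3\times D$. As $\Gamma_{\ge2}$ is a sesqui-extension, \eqref{ip} shows that $\Gamma_{\ge1}$ is a string C-group.

The group $H=\langle x_0,\ldots,x_{m-1}\rangle$ contains $\Omega(M_0)$. The only proper non-zero subspaces invariant under $\Omega(M_0)$, over any extension field, are those spanned by $M_0$ and by $z_0$. Neither is preserved by $\tau_2$, so $H$ is absolutely irreducible. It preserves no direct sum decomposition, since $\Omega(M_0)$ has no proper subgroup of index at most $n$. The arguments with $g$ in Step~1 show that $H$ normalises a classical group $H_0$, defined over a field containing $\FF_q$.

Any $\Omega(M_0)$-invariant bilinear form is a multiple of $B$ on $M_0$, with $z_0$ perpendicular to $M_0$. By the last condition on $a$ and $a'$, no such non-degenerate form is preserved by $\tau_2$, even up to a scalar. So $H_0$ is linear or unitary. It is not $\mathrm{SU}_n(\sqrt q)$, because the eigenvalues of $g$ are closed under inversion but not under $\lambda\mapsto\lambda^{\sqrt q}$. In the unitary case $H_0$ preserves $\beta$, so it cannot be written over $\FF_q$. Hence $\Gamma=T$.

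It remains to check \eqref{ip}; the case $j=0$ is now clear. Suppose that $1\le j\le m-2$, and that a scalar multiple of $\pi u$ lies in $\langle x_0,\ldots,x_j\rangle$, where $\pi\in\Sym_m$ and $u\in D$. As in Step~2, $\pi\in\Sym_{j+1}$. The scalar is then $1$, since both $\pi u$ and $\langle x_0,\ldots,x_j\rangle$ fix $e_m$. This settles $j\ge3$, and determinants settle $j=2$.

For $j=1$, we may multiply by $x_1$ and assume that $\pi=1$. Then $u$ has determinant $1$, so it is a power of $\tau_1\tau_2$. If $u\ne1$, then $(\tau_1\tau_2)^2$ lies in $\langle x_0,x_1\rangle$, and so it stabilises $\langle z_0\rangle$. But it sends $z_0$ to
\[z_0-\frac2{\phi(z)}(2z_0+a-\tau a).\]
Hence $\tau a=a$, and so $ra=a$. This is impossible, as $a$ is a non-zero vector of $Z\otimes F$.
\end{proof}

\section{Consequences}\label{cons}

\begin{coro}\label{bounded}
String C-groups whose socle is a simple group of Lie type of bounded Lie rank have bounded rank. Theorems~\ref{main} and~\ref{simple} hold for all $n$.
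\end{coro}

\begin{proof}
The quotient of $\Aut(T)$ by the group of inner-diagonal automorphisms embeds in the product of $\Sym_3$ and a cyclic group. So the inner-diagonal elements of $\Gamma$ form a subgroup of index at most $12$. Inducing its adjoint representation gives a faithful representation of $\Gamma$ of bounded degree. Now apply Lemma~\ref{pairs} to the pairs $\rho_{3s},\rho_{3s+1}$.

For bounded $n$ the two theorems follow, with the convention that the highest rank is $0$ if there is no string C-group. For large $n$ they follow from Propositions~\ref{upper}, \ref{symp}, \ref{gap}, \ref{first} and~\ref{second}.
\end{proof}

\begin{coro}
Let $T$ be a non-abelian finite simple group. Up to an absolute additive constant, the highest rank of a regular polytope whose automorphism group is almost simple with socle $T$ is
\begin{enumerate}
\item $n/2$ if $T=\PSp_n(q)$ with $q$ odd;
\item $n$ if $T$ is $\Alt_n$, or any other classical group of dimension $n$;
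\item $0$ if $T$ is exceptional or sporadic.
\end{enumerate}
\end{coro}

\begin{proof}
Combine Theorem~\ref{main} and Corollary~\ref{bounded} with the value $n-1$ for $\Sym_n$ and Whiston's bound~\cite{w}.
\end{proof}

\begin{coro}
Let $q$ be odd, and let $n$ be even and sufficiently large. No polytope of highest rank for the socle $\mathrm{P}\Omega_n^\pm(q)$ has a simple automorphism group.
\end{coro}

\begin{proof}
The highest rank for this socle is $n+O(1)$, while the simple group contains no reflection.
\end{proof}

\end{document}
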